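\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Four-Neutrino Mixing and Big-Bang Nucleosynthesis\\
for Any Ordering of the Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We calculate in closed form the abundance of a weakly mixed sterile neutrino
produced by oscillations before Big-Bang Nucleosynthesis, for arbitrary mixing
of the three active neutrinos and any ordering of the four masses.
Resonant and non-resonant production are both given by the square root of one
$3\times3$ matrix, with an error that is uniform in the strength of the
collisions. If the fourth mass lies inside the atmospheric gap, $\theta_{13}$
increases the yield of $\nu_e$--$\nu_s$ mixing about tenfold, and a calculable
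admixture of $\nu_\mu$ or $\nu_\tau$ cancels this increase.

\section{Introduction}

The oscillations of the three active neutrinos are now well established, with
$\Delta m^2_{21}\simeq7.5\times10^{-5}\,{\rm eV}^2$ and
$|\Delta m^2_{31}|\simeq2.5\times10^{-3}\,{\rm eV}^2$, where
$\Delta m^2_{kj}\equiv m_k^2-m_j^2$. The existence of a fourth, sterile
neutrino $\nu_s$ is still an open question. The hints at the eV scale have
weakened (see the discussion in Ref.~\cite{B26}), and JUNO is probing much
smaller splittings, for which the new state may lie between the known
ones~\cite{JUNO}.

Oscillations in the primordial plasma populate such a state and increase the
number of light neutrinos at Big-Bang Nucleosynthesis (BBN) by an amount
$\delta N$~\cite{early,DW}. Following Ref.~\cite{OY}, Bilenky, Giunti, Grimus
and Schwetz~\cite{BGGS} applied this argument to two schemes, A and B, with two
pairs of masses separated by a gap $\Delta m^2_{\rm SBL}$. For the weight $c_s$
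of $\nu_s$ in the atmospheric pair they found
\begin{equation}
c_s\le
\left\{\begin{array}{ll}
1.1\times10^{-3} & {\rm (A)}\\ 1.1\times10^{-5} & {\rm (B)}
\end{array}\right\}
\left(\frac{\Delta m^2_{\rm SBL}}{1\,{\rm eV}^2}\right)^{-1/2}
|\ln(1-\delta N)|\,.
\label{old}
\end{equation}
The first bound follows from a rate equation and the second from a separate
calculation of a non-adiabatic resonance. Both take into account one
mass-squared difference at a time, and $\nu_e$ is decoupled from the
atmospheric pair.

The later analytic results keep one of these simplifications. Dolgov and
Villante~\cite{DV} obtained resonant and non-resonant formulas for a single
active flavor. Several flavors are included in Refs.~\cite{heavy}, for a sterile
state much heavier than the others. The general four-neutrino problem has been
solved numerically, for chosen values of the
parameters~\cite{DV,CMSV,Mirizzi,GSP,Hagstotz,B26}. To our knowledge no formula
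has been given for it (see also the remark in Ref.~\cite{Dolgov}).

Here we derive such a formula, Eq.~(\ref{main}). It holds at small
active--sterile mixing for all active mixing angles and phases and for all four
positions of the new mass, including those in which several resonances coexist
with non-resonant production. Since it is an equality, it describes the shape
of the allowed region and shows where the different mixings can cancel each
other.

\section{Four-neutrino mixing and oscillations in the plasma}
\label{setup}

The flavor fields are $\nu_{\alpha L}=\sum_{k=1}^4U_{\alpha k}\nu_{kL}$, with
$\alpha=e,\mu,\tau,s$. We call $\nu_4$ the massive neutrino that is mainly
sterile. It need not be the heaviest one, but we assume $m_4\ne m_1,m_2,m_3$.
Choosing $U_{s4}>0$, let us define for $\alpha,\beta=e,\mu,\tau$
\begin{equation}
\eta_\alpha\equiv\frac{U_{\alpha4}}{U_{s4}}\,,\qquad
\theta\equiv|\eta|\,,\qquad
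D_{\alpha\beta}\equiv\sum_{k=1}^3U_{\alpha k}\,\Delta m^2_{4k}\,U^*_{\beta k}\,.
\end{equation}
The active $3\times3$ block of $U$ is invertible. Hence $D$ is invertible, and
it has one negative eigenvalue for each neutrino heavier than $\nu_4$. The
hermitian matrix $A\equiv m_4^2-U\diag(m_k^2)U^\dagger$ annihilates the fourth
column of $U$, which is $u=(\eta,1)/\sqrt{1+\theta^2}$. Therefore
\begin{equation}
A=\begin{pmatrix}D&-D\eta\\-\eta^\dagger D&\eta^\dagger D\eta\end{pmatrix}.
\end{equation}

For $m_e\ll T\ll m_\mu$ and vanishing lepton asymmetry, the density matrix
$\rho$ of neutrinos with momentum $p=yT$ evolves at fixed $y$ according
to~\cite{SR,DV}
\begin{equation}
\frac{d\rho}{dt}=
-i\left[\frac{U\diag(m_k^2)U^\dagger}{2p}-G_F^2pT^4\,\hat V,\;\rho\right]
-\frac{G_F^2pT^4}{2}\left\{\hat\Gamma,\;\rho-f\right\}.
\label{qke}
\end{equation}
Here $f=1/(e^y+1)$, and a hat extends a $3\times3$ matrix by a vanishing sterile
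row and column. The potentials~\cite{NR} and the collision rates (the values
with Fermi statistics quoted in Ref.~\cite{DV}) are given by
\begin{equation}
V=\diag(80.0,\,22.4,\,22.4)\,,\qquad
\Gamma=\diag(1.13,\,0.79,\,0.79)\,.
\label{inputs}
\end{equation}
The expansion rate is $hT^2$, with $h=(8\pi^3g_*/90)^{1/2}/M_P$ and
$g_*=10.75$. For splittings between $10^{-4}$ and $1\,{\rm eV}^2$ the production
is concentrated between about 3 and 16~MeV, and we extend these power laws to
all temperatures. Initially $\rho=f\diag(1,1,1,0)$. For antineutrinos $U$ is
replaced by $U^*$.

The relaxation form of the collision term is not an approximation at order
$\theta^2$. Indeed, the complete term has the form
$\frac12\{\Gamma^<,1-\rho\}-\frac12\{\Gamma^>,\rho\}$, where $\Gamma^<$,
$\Gamma^>$ and the potentials have only active entries and depend only on the
active blocks of the density matrices~\cite{SR}. These blocks are even in
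$\eta$, so they leave equilibrium only at order $\theta^2$. Hence the
active--sterile entries of $\rho$ at order $\theta$ and $\rho_{ss}$ at order
$\theta^2$ involve only the equilibrium value of $\Gamma^<+\Gamma^>$, as in
Eq.~(\ref{qke}). These entries fix the abundance of $\nu_4$ at order $\theta^2$.

It is convenient to introduce
\begin{equation}
z\equiv\frac{1}{\sqrt2\,G_F\,y\,T^3}\,,\qquad
\kappa\equiv\frac{G_F}{3\sqrt2\,h}=6.17\times10^3\,{\rm eV}^{-1},\qquad
W\equiv V+\frac i2\,\Gamma\,.
\end{equation}
The equation for $f-\rho$ is homogeneous and its initial value has rank one.
Thus $\rho=f(1-\psi\psi^\dagger)$, where, after removing a phase,
\begin{equation}
\frac{d\psi}{dz}=i\kappa\,{\cal H}\psi\,,\qquad
{\cal H}\equiv A+\frac{\hat W}{z^2}\,,\qquad
\psi(0)=e_s\equiv(0,0,0,1)\,.
\label{psi}
\end{equation}
The final occupation number of $\nu_4$, in units of $f$, is $1-|a|^2$ with
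$a\equiv\lim_{z\to\infty}u^\dagger\psi$. We denote by $n_4$ its average over
neutrinos and antineutrinos.

\section{The abundance of the fourth neutrino}

For a matrix $Y$ we write $\im Y=(Y-Y^\dagger)/2i$ and
$\re Y=(Y+Y^\dagger)/2$. Let
\begin{equation}
G\equiv(WD^{-1})^{1/2}D\,,\qquad
F\equiv\pi\kappa\,\eta^\dagger(\im G)\,\eta\,,\qquad
\Lambda\equiv\kappa\,(\|D\|\,\|V\|)^{1/2},
\label{G}
\end{equation}
where the eigenvalues of the square root are taken in the right half-plane.
Notice that $GD^{-1}G=W$. For $D>0$, $G$ is the matrix geometric mean of $D$ and
$W$~\cite{mean}. The parameter $\Lambda$ is large, about $2\times10^3$ at the
atmospheric scale. We will prove the following result.

\medskip\noindent
{\it Let $V$ and $\Gamma$ be diagonal, with $0<\Gamma\le V$. Then $G$ exists and
$\im G>0$. There is a $\theta_0>0$ such that, for $\theta\le\theta_0$ and
$\Lambda\ge1$, the solution of Eq.~(\ref{psi}) gives
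\begin{equation}
-\ln(1-n_4)=F+O(\theta^2/\Lambda)+O(\Lambda\theta^4)\,.
\label{main}
\end{equation}
If $D>0$, the last term can be replaced by $O(\theta^2F+\theta^4)$. The value of
$\theta_0$ and the implied constants depend only on the condition numbers of
$D$, $V$ and $\Gamma$.}
\medskip

In particular, the constants do not depend on the size of $\Gamma/V$. Hence it
does not matter whether a resonance is crossed in many collision times or in
less than one. For two levels this insensitivity is known~\cite{AS,DV}. The
number of active flavors plays no role in the proof.

We use the method of adiabatic evolution along dissipative paths in complex
time~\cite{complex}. What is special to Eq.~(\ref{psi}) is that all the active
levels cross the sterile one in the same direction, so that one path avoids all
the resonances. Let us rescale the masses and $z$ in such a way that
$\|D\|=\|V\|=1$, which turns $\kappa$ into $\Lambda$. A prime denotes $d/dz$, and
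$C$ denotes constants of the kind described above. The path $P$ follows the ray
$z=re^{-i\pi/4}$ from $r=0$ to $r_0=(V_{\min}/6)^{1/2}$, where $V_{\min}$ is the
smallest entry of $V$. It then runs to $+\infty$ parallel to the real axis.

\medskip
{\it (i) The amplitude $a$ can be calculated along $P$.}
Equation~(\ref{psi}) is equivalent to
\begin{equation}
\psi(z)=e_s+i\Lambda\int_0^z
e^{i\Lambda\hat W(1/z_1-1/z)}\,A\,\psi(z_1)\,dz_1\,,
\end{equation}
with the integral taken along a ray. For $-\pi/2\le\arg z\le0$ the exponential
has norm at most one. Hence the iteration converges to a solution that is
holomorphic inside this sector, is continuous up to its edges, and satisfies
$|\psi-e_s|\le e^{\Lambda\|A\||z|}-1$. On the real axis $|\psi|\le1$. It follows
that $\psi$ is bounded in the half-strip between the real axis and $P$, because
the vertical segments have fixed length. Since
$(u^\dagger\psi)'=i\Lambda u^\dagger\hat W\psi/z^2$, the limit of
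$u^\dagger\psi$ along $P$ is also $a$.

\medskip
{\it (ii) The sterile eigenvalue is isolated on $P$.}
Let $\Omega\equiv D+W/z^2$ and $Z\equiv\Omega^{-1}$. For $z=|z|e^{-i\phi}$ with
$0\le\phi\le\pi/4$ we have
\begin{equation}
\im\Omega=\frac{V\sin2\phi+\frac12\Gamma\cos2\phi}{|z|^2}>0\,,
\label{imO}
\end{equation}
so $Z$ exists in this sector. Moreover, $\|Z\|\le C$ on $P$. For large $|z|$ this
holds because $\Omega\to D$. On the rest of $P$ it follows from
Eq.~(\ref{imO}), since $\sin2\phi$ is bounded below there. As a function of
$\zeta=z^2$, $Z=\zeta(\zeta D+W)^{-1}$ is also regular at $0$ and at $\infty$.
Hence it is holomorphic and bounded by $C$ in a neighborhood of fixed size of
the image of $P$ on the Riemann sphere.

The vectors $(w,1)$ and $(\tilde w,1)^T$ are right and left eigenvectors of
${\cal H}$ with eigenvalue $\lambda$ if
\begin{equation}
w=(1-\lambda Z)^{-1}ZD\eta\,,\qquad
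\tilde w^T=\eta^\dagger DZ(1-\lambda Z)^{-1},\qquad
\lambda=\eta^\dagger D(\eta-w)\,.
\label{eig}
\end{equation}
For small $\theta$ the last equation is the fixed-point equation of a
contraction of the disc $|\lambda|\le C\theta^2$. Thus $\lambda$, $w$ and
$\tilde w$ are holomorphic in the same neighborhood, with
$|w|,|\tilde w|\le C\theta$. At $z=0$ we have $w=\tilde w=0$. At $z=\infty$ we
have $\lambda=0$, $w=\eta$ and $\tilde w=\eta^*$. Cauchy's estimates give on $P$
\begin{equation}
|\lambda|\le\frac{C\theta^2}{(1+|z|)^2}\,,\qquad
|w'|+|w''|+|\tilde w'|\le\frac{C\theta}{(1+|z|)^3}\,.
\label{cauchy}
\end{equation}

Let us normalize $v\propto(w,1)$ and $\tilde v\propto(\tilde w,1)$ by the
conditions $v(0)=e_s$, $\tilde v^Tv=1$ and $\tilde v^Tv'=0$. If $v=b\,(w,1)$,
then $b'/b=-\tilde w^Tw'/(1+\tilde w^Tw)$. Separating a total derivative, we get
$v(\infty)=e^\beta u$ and $\tilde v^T(\infty)=e^{-\beta}u^\dagger$, with
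\begin{equation}
\beta=\frac12\int_P\frac{\tilde w'^Tw-\tilde w^Tw'}{1+\tilde w^Tw}\,dz
=O(\theta^2)\,.
\end{equation}
We also need the matrix
$R\equiv(1-v\tilde v^T)\diag[(\Omega-\lambda)^{-1},0]$, which is holomorphic and
bounded in the same neighborhood. From Eq.~(\ref{eig}) one finds
$({\cal H}-\lambda)Rg=g$ whenever $\tilde v^Tg=0$. Therefore $q\equiv Rv'$
satisfies $({\cal H}-\lambda)q=v'$, $\tilde v^Tq=0$ and $q(0)=0$.
Equation~(\ref{cauchy}) implies
\begin{equation}
\sup_P|q|+\int_P\left(|\tilde v'|+|q'|\right)|dz|\le C\theta\,.
\label{TV}
\end{equation}

\medskip
{\it (iii) The other modes do not grow along $P$.}
Let $\hat t$ be the unit tangent of $P$. We show that
\begin{equation}
\im\left[\hat t\,\sigma^\dagger({\cal H}-\lambda)\sigma\right]\ge0
\qquad\mbox{if}\qquad\tilde v^T\sigma=0\,.
\label{diss}
\end{equation}
The sterile component of $\sigma$ is $-\tilde w^T\sigma_a$, where $\sigma_a$ is
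its active part. Hence $|\sigma_a|^2\ge|\sigma|^2/2$ for small $\theta$. On the
ray,
\[
\im(\hat t\,W/z^2)=\frac{V+\Gamma/2}{\sqrt2\,r^2}\ge\frac{6}{\sqrt2}>4\,,
\qquad\|A\|+|\lambda|\le2\,,
\]
which proves Eq.~(\ref{diss}) there. On the horizontal part $\hat t=1$, and
\begin{equation}
\im(\sigma^\dagger{\cal H}\sigma)=\sigma_a^\dagger(\im\Omega)\sigma_a\,,\qquad
\im\lambda=\frac{w^\dagger(\im\Omega)w}{1+|w|^2}\le C\theta^2\|\im\Omega\|\,.
\label{iml}
\end{equation}
By Eq.~(\ref{imO}), the condition number of $\im\Omega$ does not exceed the
larger of those of $V$ and $\Gamma$. Hence Eq.~(\ref{diss}) holds also there for
small $\theta$.

\medskip
{\it (iv) The amplitude.}
Let us write, with $\tilde v^T\sigma=0$,
\begin{equation}
\psi=\exp\left(i\Lambda\int_0^z\lambda\,dz_1\right)
\left[c\left(v+\frac{q}{i\Lambda}\right)+\sigma\right].
\end{equation}
Then $c(0)=1$, $\sigma(0)=0$, and Eq.~(\ref{psi}) becomes
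\begin{equation}
c'=\tilde v'^T\left(\sigma+\frac{c\,q}{i\Lambda}\right),\qquad
\sigma'=i\Lambda({\cal H}-\lambda)\sigma
-c'\left(v+\frac{q}{i\Lambda}\right)-\frac{c\,q'}{i\Lambda}\,.
\end{equation}
By Eq.~(\ref{diss}), the first term of $\sigma'$ cannot increase $|\sigma|$.
Thus, if $\ell$ is the length along $P$,
\begin{equation}
|c'|\le|\tilde v'|\left(|\sigma|+\frac{C\theta}{\Lambda}|c|\right),\qquad
\frac{d|\sigma|}{d\ell}\le C|c'|+\frac{|q'|}{\Lambda}|c|\,.
\end{equation}
Gronwall's inequality and Eq.~(\ref{TV}) give $|c|+|\sigma|\le C$. Inserting the
bound on $|c|$ and applying the same inequality to $|\sigma|$ alone, we get
$|\sigma|\le C\theta/\Lambda$. The first inequality then gives
$c(\infty)=1+O(\theta^2/\Lambda)$. Therefore
\begin{equation}
a=\exp\left(\beta+i\Lambda\int_P\lambda\,dz\right)
\left[1+O(\theta^2/\Lambda)\right].
\end{equation}
For antineutrinos ${\cal H}$ is replaced by ${\cal H}^T$. This leaves $\lambda$
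unchanged, exchanges $w$ with $\tilde w$ and reverses the sign of $\beta$. Since
$\cosh(2\re\beta)=1+O(\theta^4)$, the average is
\begin{equation}
-\ln(1-n_4)=\Phi+O(\theta^2/\Lambda+\theta^4)\,,\qquad
\Phi\equiv2\Lambda\,\im\int_P\lambda\,dz\,.
\label{Phi}
\end{equation}

\medskip
{\it (v) The integral.}
Let $X\equiv WD^{-1}$. From Eq.~(\ref{eig}),
\begin{equation}
\lambda=\eta^\dagger(D-DZD)\eta+O(\theta^2|\lambda|)\,,\qquad
D-DZD=(z^2+X)^{-1}W\,.
\end{equation}
By Eq.~(\ref{imO}) this matrix has no pole between $P$ and the real axis, or on
the real axis. In particular $X$ has no eigenvalue in $(-\infty,0]$, so $G$
exists. Moving the path to the real axis, we obtain
\begin{equation}
\int_P(z^2+X)^{-1}W\,dz=\frac\pi2\,X^{-1/2}W=\frac\pi2\,G\,.
\label{int}
\end{equation}
With Eq.~(\ref{cauchy}) this gives $\Phi=F+O(\Lambda\theta^4)$, which proves
Eq.~(\ref{main}). On the real axis $\im Z=-Z^\dagger\Gamma Z/2z^2$. Hence
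\begin{equation}
F=\Lambda\int_0^\infty w_0^\dagger\,\Gamma\,w_0\,\frac{dz}{z^2}\,,\qquad
w_0\equiv ZD\eta\,,
\label{pos}
\end{equation}
which shows that $\im G>0$.

Finally, if $D>0$ we have $\re(e^{-i\pi/3}\Omega)\ge D/2$ in the whole sector
$0\le\phi\le\pi/4$. Then $Z$ is bounded and $\lambda$ is holomorphic there, and
also the path in $\Phi$ can be moved to the real axis. Since
$|w-w_0|\le C\theta^2|w_0|$, comparing the expression (\ref{iml}) for
$\im\lambda$ with Eq.~(\ref{pos}) gives $\Phi=F\,[1+O(\theta^2)]$. This
completes the proof.

\section{BBN constraints on four-neutrino mixing}

With constant $\Gamma$ the result does not depend on $y$, so $n_4$ is also the
energy density of $\nu_4$ in units of that of one active species. As in
Ref.~\cite{BGGS}, we require $n_4\le\delta N$, which assumes that the active
neutrinos are replenished. To leading order in $\theta$ the allowed region is
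then the ellipsoid
\begin{equation}
\pi\kappa\sum_{\alpha,\beta=e,\mu,\tau}
U_{\alpha4}^*\,(\im G)_{\alpha\beta}\,U_{\beta4}\le|\ln(1-\delta N)|\,.
\label{ell}
\end{equation}
To this order $G$ depends only on $\Delta m^2_{41}$ and on the standard
three-neutrino parameters. The smallest eigenvalue of $\im G$ gives the best
possible bound on $\sum_\alpha|U_{\alpha4}|^2$.

The shape of the ellipsoid is seen by expanding in
$E\equiv\frac12V^{-1/2}\Gamma V^{-1/2}$, whose entries are below $0.02$. Let
$d_k$ and $b_k$ be the eigenvalues and the orthonormal eigenvectors of
$B\equiv V^{-1/2}DV^{-1/2}$, and define
\begin{equation}
g_k\equiv\left\{\begin{array}{ll}
\sqrt{d_k}&(d_k>0)\\ i\sqrt{|d_k|}&(d_k<0)\end{array}\right.,\qquad
x_k\equiv b_k^\dagger V^{1/2}\eta\,,\qquad
E_{kl}\equiv b_k^\dagger Eb_l\,.
\end{equation}
The integral (\ref{int}) along $P$ shows that $\tilde G=V^{-1/2}GV^{-1/2}$ is
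analytic in $E$. At $E=0$ it is diagonal in the basis $b_k$, with entries
$(2/\pi)\int_Pdz/(z^2+1/d_k)=g_k$. Linearizing $\tilde GB^{-1}\tilde G=1+iE$, we
get $\delta\tilde G_{kl}=iE_{kl}\,g_kg_l/(g_k+g_l)$. Hence, up to terms of order
$E^2$,
\begin{equation}
\frac{F}{\pi\kappa}=\sum_{d_k<0}\sqrt{|d_k|}\;|x_k|^2
+\sum_{k,l}x_k^*E_{kl}\,x_l\,\re\frac{g_kg_l}{g_k+g_l}\,.
\label{exp}
\end{equation}
The first sum comes from the resonances, which occur at $z=|d_k|^{-1/2}$. It
contains one term for each neutrino heavier than $\nu_4$, and each term depends
on a single linear combination $x_k$ of the mixings. The second sum is
collisional and is suppressed by $E$. Therefore resonant production is absent,
to this order, in the subspace where $x_k=0$ for all $d_k<0$. We call it the
blind subspace. Its dimension is the number of neutrinos lighter than $\nu_4$.

Let us first recover the known cases. If $|\Delta m^2_{41}|$ is much larger than
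the active splittings, $D$ is proportional to the identity and
\begin{equation}
\frac{F}{\sqrt{|\Delta m^2_{41}|/{\rm eV}^2}}=
\left\{\begin{array}{ll}
612\,|\eta_e|^2+808\,(|\eta_\mu|^2+|\eta_\tau|^2)&(\Delta m^2_{41}>0)\\[1mm]
1.73\times10^5\,|\eta_e|^2+9.2\times10^4\,(|\eta_\mu|^2+|\eta_\tau|^2)
&(\Delta m^2_{41}<0)\,.
\end{array}\right.
\label{limit}
\end{equation}
These are the results of Refs.~\cite{DV,heavy}, up to the choice of $\Gamma$. If
$\nu_e$ is decoupled, $\theta^2\simeq c_s$. With the collision rate of
Ref.~\cite{BGGS}, $\Gamma_\mu=0.89$, the coefficient 808 becomes 910, and the
two lines of Eq.~(\ref{limit}) give the two bounds (\ref{old}). For
$\Delta m^2_{41}=1.29\,{\rm eV}^2$, Eq.~(\ref{limit}) gives $n_4=0.50$ if
$|U_{e4}|^2=10^{-3}$ and $n_4=0.088$ if $|U_{\mu4}|^2=10^{-4}$. The numerical
values of $\delta N$ in Ref.~\cite{GSP} are $0.45$ and about $0.10$. The
differences, about 12\%, indicate the accuracy of the physical inputs.

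Let us now consider a case that the earlier formulas do not cover: the normal
ordering with $\Delta m^2_{21}\ll\Delta m^2_{41}<\Delta m^2_{31}$. We neglect
$\Delta m^2_{21}$, choose $U_{e3}=s_{13}>0$ and define
$\eta_x\equiv(U_{\mu3}^*\eta_\mu+U_{\tau3}^*\eta_\tau)/c_{13}$, where $s_{13}$ and
$c_{13}$ are the sine and cosine of $\theta_{13}$. The combination of $\nu_\mu$
and $\nu_\tau$ orthogonal to $\nu_3$ decouples and contributes as in the first
line of Eq.~(\ref{limit}). In the $(e,x)$ plane,
\begin{equation}
B=\begin{pmatrix}
(\Delta m^2_{41}-s_{13}^2\Delta m^2_{31})/V_e&
-s_{13}c_{13}\Delta m^2_{31}/\sqrt{V_eV_\mu}\\[1mm]
-s_{13}c_{13}\Delta m^2_{31}/\sqrt{V_eV_\mu}&
(\Delta m^2_{41}-c_{13}^2\Delta m^2_{31})/V_\mu
\end{pmatrix}.
\end{equation}
This matrix has one negative eigenvalue $d_-$, with eigenvector
$(\sin\varphi,\cos\varphi)$, where $\tan2\varphi=2|B_{ex}|/(B_{ee}-B_{xx})$ and
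$0<\varphi<\pi/2$. The resonant term of Eq.~(\ref{exp}) is
\begin{equation}
F_{\rm res}=K\,|\eta_x+\xi\,\eta_e|^2\,,\qquad
K=\pi\kappa V_\mu\sqrt{|d_-|}\cos^2\varphi\,,\qquad
\xi=\sqrt{V_e/V_\mu}\,\tan\varphi\,.
\label{gap}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$\Delta m^2_{41}$ & $T_{\rm res}$ & $K$ & $\xi$ &
\multicolumn{3}{c}{$F/\theta^2$}\\
(eV$^2$)&(MeV)&&&two flavors&$\eta_x=0$&$\eta_x=-\xi\eta_e$\\
\hline
$0.5\times10^{-3}$&5.6&$4.0\times10^3$&0.18&14&138&14\\
$1.0\times10^{-3}$&5.4&$3.5\times10^3$&0.21&19&174&19\\
$2.0\times10^{-3}$&4.5&$1.9\times10^3$&0.36&27&274&27\\
\hline
\end{tabular}
\caption{Values of Eqs.~(\ref{exp}) and (\ref{gap}) for $\eta$ in the $(e,x)$
plane, with $\Delta m^2_{31}=2.5\times10^{-3}\,{\rm eV}^2$ and
$s_{13}^2=0.022$. The resonance temperature refers to $y=3.15$. The two-flavor
column is the $\nu_e$ term in the first line of Eq.~(\ref{limit}).}
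\label{tab}
\end{table}

Table~\ref{tab} shows two effects. First, a sterile neutrino that mixes only
with $\nu_e$ is produced nine to ten times more abundantly than the two-flavor
formula predicts, although $\Delta m^2_{41}>0$. The reason is the resonance with
$\nu_3$, opened by $\theta_{13}$, which was seen numerically in
Ref.~\cite{Mirizzi}. The recent limit $\delta N<0.107$ (95\% CL) from
primordial abundances, the microwave background and baryon acoustic
oscillations~\cite{GH} gives, for $\eta_\mu=\eta_\tau=0$ and the three rows of
the table,
\begin{equation}
4|U_{e4}|^2<3.3\times10^{-3},\quad2.6\times10^{-3},\quad1.7\times10^{-3}.
\label{num}
\end{equation}
These numbers also benefit from the new data, since Ref.~\cite{Mirizzi} used
$\delta N\lesssim0.75$.

Second, the resonance disappears for $\eta_x=-\xi\eta_e$. Thus a second, smaller
mixing can {\it reduce} the yield by an order of magnitude. In the scan of
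Ref.~\cite{Mirizzi} a second angle strengthened the bound on $U_{e4}$, and
Eq.~(\ref{gap}) shows that this depends on the relative phase. The blind
direction is not the one orthogonal to $\nu_3$ in vacuum, for which $\xi$ would
be $\tan\theta_{13}=0.15$. The cancellation requires only a relative sign, so it
occurs also for real $U$.

At the limits (\ref{num}) we have $\Lambda\theta^4\sim10^{-3}$, to be compared
with $F=0.11$. In the blind direction the allowed mixing is larger, and the
estimate $\Lambda\theta^4$ of the error is no longer small at the boundary. A
precise limit there should be taken from Eq.~(\ref{Phi}), which resums these
terms.

\section{Conclusions}

The abundance of a weakly mixed fourth neutrino is determined by the single
matrix $G$ of Eq.~(\ref{G}), with the error given in Eq.~(\ref{main}). This has
the following consequences for the BBN constraint:
\begin{itemize}
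\item
The resonant and non-resonant bounds (\ref{old}) come from the same square root,
evaluated for the two signs of the mass-squared difference.
\item
For any ordering the allowed mixings fill, at leading order, the ellipsoid
(\ref{ell}). Each neutrino heavier than $\nu_4$ gives a resonant limit on one
linear combination of $U_{e4}$, $U_{\mu4}$ and $U_{\tau4}$. The blind subspace
is limited only by collisional production.
\item
Inside the atmospheric gap the mixings interfere. A bound obtained by varying
one angle at a time is then not conservative, and for $U_{e4}$ it can
overestimate the yield by a factor of ten.
\end{itemize}

These statements have a limited domain of validity. Equation~(\ref{main}) is a
result for small mixing. We have not evaluated its constants, which may grow
when $m_4$ approaches one of the other masses. As in
Refs.~\cite{BGGS,Mirizzi,GSP}, the lepton asymmetry is set to zero. This is a
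consistent solution for real $U$, but we have included neither its possible
resonant amplification~\cite{FTV} nor, for complex $U$, the feedback of the
asymmetry generated by the phases. Finally, at the temperatures of
Table~\ref{tab} the replenishment of the active neutrinos by $e^+e^-$
annihilation begins to be incomplete~\cite{DV}. This does not affect $n_4$ at
order $\theta^2$, but it adds to the limits (\ref{num}) an uncertainty that we
have not calculated.

\end{document}
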